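\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the fluctuation scaling limits for jumping-in diffusions with small jumps}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of the stable limit theorems of Yamato and Yano for inverse local times and occupation times of positive recurrent jumping-in diffusions.
Two elementary inequalities take the place of the Krein--Kotani correspondence and of the eigenfunctions with modified Neumann boundary condition.
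\end{abstract}

\section{Introduction}

A {\it jumping-in diffusion} moves as a diffusion away from the origin and leaves the origin only by jumps. It is {\it unilateral} if its state space is $[0,\infty)$ and {\it bilateral} if its state space is $\bR$. In the natural scale, a unilateral one is described by a speed measure $m$ and a jumping-in measure $j$ on $(0,\infty)$, and a bilateral one by a pair $(m_\pm,j_\pm)$ for each half line. The jumps are said to be {\it small} when $\int x\,j(dx)<\infty$.

We are concerned with the inverse local time $\eta$ at $0$ of a unilateral process and with the occupation time $A(t)=\int_0^t1_{(0,\infty)}(X_s)ds$ of a bilateral process $X$. Under positive recurrence they grow like $bt$ and $pt$ for constants $b$ and $p$. Yamato and Yano \cite{YY} found the limits of
\begin{align}
\frac{\eta(\gamma t)-b\gamma t}{a_\gamma}\qquad\text{and}\qquad\frac{A(\gamma t)-p\gamma t}{a_\gamma}\qquad(\gamma\to\infty)
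\end{align}
for suitable $a_\gamma$. The purpose of this paper is to prove their theorems without spectral theory. We write $\xrightarrow{d}$ for convergence in law, $\bD$ for the Skorokhod space on $[0,\infty)$ with the $J_1$-topology, and $\xrightarrow{f.d.}$ for convergence of finite-dimensional laws.

\subsection{Previous study on diffusions without jumps}

Kasahara and Watanabe \cite{KW06} obtained stable limits of this kind for diffusions with continuous paths, by means of a Brownian time change and It\^o's formula. A time change is also the tool of B\'ethencourt \cite{Be} for more general additive functionals. On the analytic side, Kotani \cite{Ko} extended Krein's correspondence between strings and Herglotz functions to strings with a singular left end. Continuity theorems for this correspondence are given in \cite{Ko,KW06,KW09}.

\subsection{Previous study on jumping-in diffusions}

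Yano \cite{Yano} proved scaling limits for the process itself when $j$ has a heavy tail. The case of small jumps was settled in \cite{YY}, and we know of no other proof. There an eigenfunction with a modified Neumann boundary condition is constructed as a series of iterated integrals. A connection coefficient is then identified, through an approximation of $m$, with the Herglotz function of the dual string. The continuity of the Krein--Kotani correspondence and estimates of the series give the limit of $\eta$. Finally, Tauberian theorems give the tail of the excursion lifetime, and this tail is used together with the $M_1$-topology to treat $A$. Yamato \cite{Yam} extended the construction of the eigenfunctions to obtain Brownian limits for large jumps.

\subsection{Main results}

Condition (C) below is the condition for the process to exist, and $n[T_0>s]$ is the excursion measure of the paths living longer than $s$; see Section \ref{sec:laplace}. For $\alpha\in(1,2)$, let $S^{(\alpha)}$ be the spectrally positive stable process with
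\begin{align}
E[\e^{-\lambda S^{(\alpha)}(t)}]=\e^{tC_\alpha\lambda^\alpha}\quad(\lambda>0),\qquad
C_\alpha=\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)}\frac{\alpha^{\alpha-1}}{\alpha-1}.
\end{align}
A tilde on a process denotes an independent copy. The following are Theorems 6.4 and 7.1 of \cite{YY}, the precise forms of the two main theorems of that paper.

\begin{Thm}\label{thm:ilt}
Let $\alpha\in(1,2)$, let $K$ vary slowly at $\infty$, and let $(m,j)$ satisfy {\rm(C)} and
\begin{enumerate}
\item $\int_0^1m(x,\infty)^2dx<\infty$,
\item $m(x,\infty)\sim(\alpha-1)^{-1}x^{1/\alpha-1}K(x)$ as $x\to\infty$,
\item $\kappa:=\int x\,j(dx)<\infty$.
\end{enumerate}
Put $b=\int j(dx)\int_0^xm(y,\infty)dy$. Then
\begin{align}
&\frac{\eta(\gamma t)-b\gamma t}{\gamma^{1/\alpha}K(\gamma)}\xrightarrow[\gamma\to\infty]{d}S^{(\alpha)}(\kappa t)\quad\text{on }\bD,\label{ilt}\\
&n[T_0>s]\sim\frac{\kappa\alpha^{\alpha-1}}{\Gamma(\alpha)}s^{-\alpha}L^\sharp(s)^{-\alpha}\quad(s\to\infty),\label{tail}
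\end{align}
where $L^\sharp$ is a de Bruijn conjugate of $L(x)=K(x^\alpha)$.
\end{Thm}

\begin{Thm}\label{thm:occ}
Let $(m_\pm,j_\pm)$ satisfy the assumptions of Theorem \ref{thm:ilt} with $w_\pm K$ in place of $K$, where $w_\pm>0$. Let $b_\pm$ and $\kappa_\pm$ be the corresponding constants, and put $p=b_+/(b_++b_-)$ and $\tilde\kappa_\pm=\kappa_\pm/(b_++b_-)$. Then
\begin{align}
\frac{A(\gamma t)-p\gamma t}{\gamma^{1/\alpha}K(\gamma)}\xrightarrow[\gamma\to\infty]{f.d.}(1-p)w_+S^{(\alpha)}(\tilde\kappa_+t)-pw_-\tilde S^{(\alpha)}(\tilde\kappa_-t).
\end{align}
\end{Thm}

Assumption (i), which the Krein--Kotani correspondence requires, turns out to be unnecessary in both theorems (Remark \ref{rem:drop}). The method also gives the companion results of \cite{YY} for $\alpha=2$ and $\alpha=1$.

\subsection{Strategy for the proofs}

Let $g_m$ be the decreasing solution of $\frac{d}{dm}\frac{d^+}{dx}g=g$ with $g(0)=1$. This is the only eigenfunction we need. We express the problem through the number
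\begin{align}
\Phi(m)=\int(1-g_m)\,dm.\label{Phi}
\end{align}
By Tonelli's theorem, the Laplace exponent of the centered inverse local time is the same integral with a weight that increases to $\kappa$. This eliminates $j$ (Proposition \ref{prop:j}). By Tonelli's theorem again,
\begin{align}
\Phi(m_1)-\Phi(m_2)=\int_0^\infty\bigl(m_1(x,\infty)-m_2(x,\infty)\bigr)\,d(1-g_{m_1}g_{m_2})(x),\label{green}
\end{align}
and the integrator has mass at most $1$ and density at most $m_1(x,\infty)+m_2(x,\infty)$. Thus the unknown eigenfunctions drop out of the estimate (Proposition \ref{prop:comp}), and we never have to show that they converge. It remains to compute $\Phi$ for a pure power. For $A$ we use only \eqref{ilt} and the fact that $A$ is affine during each excursion.

Several ingredients are borrowed. Identity \eqref{green} is a form of Green's formula for the difference of two Weyl functions, a standard device of Sturm--Liouville theory. In the notation of \cite{YY}, $\Phi(\lambda m)$ equals $\lambda m(\infty)-\lambda H_m(\lambda)$, so Proposition \ref{prop:comp} is a quantitative version of a case of the continuity theorem in \cite{Ko,KW06}; we do not use this relation. The rescaling of $m$ and the passage from $A$ to two inverse local times follow \cite{KW06,YY}. The random time is handled by the argument of Anscombe \cite{An}.

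\subsection{Outline of the paper}

Sections \ref{sec:laplace} and \ref{sec:comp} contain the two inequalities. Theorems \ref{thm:ilt} and \ref{thm:occ} are proved in Sections \ref{sec:ilt} and \ref{sec:occ}. Sections \ref{sec:two} and \ref{sec:one}, on $\alpha=2$ and $\alpha=1$, are not needed for them. Appendix \ref{app} records the standard facts on convergence of L\'evy processes that we use.

\section{Laplace exponents of inverse local times}\label{sec:laplace}

A {\it speed measure} is a Radon measure $m$ on $(0,\infty)$ with full support and $\int_0^1m(x,1]dx<\infty$. We write $\bar m(x)=m(x,\infty)$. Integrals without limits are over $(0,\infty)$. We repeatedly use Tonelli's theorem in the form
\begin{align}
\int\Bigl(\int_0^xh(y)dy\Bigr)\mu(dx)=\int h(y)\,\mu(y,\infty)\,dy\qquad(h\ge0).\label{tonelli}
\end{align}

Let $P_x$ be the law of the $\frac{d}{dm}\frac{d^+}{dx}$-diffusion started at $x$ and stopped at the hitting time $T_0$ of $0$. We recall a classical fact \cite[Section 4.6]{IM}. There is exactly one continuous, non-negative, non-increasing function $g=g_m$ on $[0,\infty)$ with $g(0)=1$ whose right derivative satisfies $dg^+=g\,dm$ on $(0,\infty)$, and
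\[
P_x[\e^{-\lambda T_0}]=g_{\lambda m}(x)\qquad(\lambda>0).
\]
As $g_m$ is convex and bounded, $r_m:=-g_m^+$ vanishes at $\infty$. Hence
\begin{align}
r_m(x)&=\int_{(x,\infty)}g_m\,dm\le\bar m(x),\label{r}\\
1-g_m(x)&=\int_0^xr_m(y)dy=\int(x\wedge y)g_m(y)\,m(dy).\label{g}
\end{align}
In particular $\int r_m\,dx\le1$, and the number \eqref{Phi} satisfies
\begin{align}
\Phi(m)=\int\bar m\,r_m\,dx\le\int_0^\delta\bar m^2dx+\bar m(\delta)\qquad(\delta>0).\label{Phi2}
\end{align}

Let $j$ be a Radon measure on $(0,\infty)$ such that
\begin{align}
j(1,\infty)+\int_{(0,1]}\Bigl(x+\int_0^xm(y,1]dy\Bigr)j(dx)<\infty,\qquad j(0,1)=\infty.\tag{C}
\end{align}
The unilateral jumping-in diffusion started at $0$ is obtained by joining the excursions of a Poisson point process with characteristic measure $n=\int P_x\,j(dx)$; see \cite{Ito}. Its inverse local time $\eta(u)$ is the sum of the lifetimes of the excursions with index at most $u$. So $\eta$ is a driftless subordinator with L\'evy measure $n[T_0\in\cdot\,]$. By the exponential formula and \eqref{g},
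\begin{align}
\chi(\lambda):=-\log E[\e^{-\lambda\eta(1)}]=\int(1-g_{\lambda m})\,dj=\lambda\int Jg_{\lambda m}\,dm,\label{chi}
\end{align}
where
\[
J(y)=\int(x\wedge y)\,j(dx)\ \uparrow\ \kappa\qquad(y\uparrow\infty).
\]
By (C), the measure $J\,dm$ is finite on bounded sets. If $\kappa$ and $\bar m(1)$ are finite, then $b=\int J\,dm$ is finite and
\begin{align}
\Psi(\lambda):=b\lambda-\chi(\lambda)=\lambda\int J\,(1-g_{\lambda m})\,dm.\label{Psi}
\end{align}
The first of our two inequalities removes $j$ from the problem.

\begin{Prop}\label{prop:j}
If $\kappa<\infty$ and $\int_0^1\bar m^2dx<\infty$, then for all $\lambda,R>0$,
\begin{align}
J(R)\Bigl(\Phi(\lambda m)-\lambda^2\int_0^R\bar m^2dx\Bigr)\le\Psi(\lambda)\le\kappa\,\Phi(\lambda m).
\end{align}
\end{Prop}
\begin{proof}
Insert $J(R)1_{(R,\infty)}\le J\le\kappa$ in \eqref{Psi}, and note that by \eqref{tonelli} and \eqref{r},
\[
\lambda\int_{(0,R]}(1-g_{\lambda m})\,dm=\lambda\int_0^Rr_{\lambda m}(x)\,m(x,R]\,dx\le\lambda^2\int_0^R\bar m^2dx.\qedhere
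\]
\end{proof}

\section{Comparison of two speed measures}\label{sec:comp}

The second inequality shows that $\Phi$ depends continuously on the speed measure.

\begin{Prop}\label{prop:comp}
If $m_1,m_2$ are speed measures with $\int_0^1\bar m_i^2dx<\infty$, then
\begin{align}
|\Phi(m_1)-\Phi(m_2)|\le\int_0^1|\bar m_1^2-\bar m_2^2|\,dx+\sup_{x\ge1}|\bar m_1(x)-\bar m_2(x)|.
\end{align}
\end{Prop}
\begin{proof}
Write $g_i=g_{m_i}$, $r_i=r_{m_i}$ and $\rho=-(g_1g_2)^+=r_1g_2+g_1r_2$. Then
\begin{align}
0\le\rho\le\bar m_1+\bar m_2,\qquad\int\rho\,dx\le1.\label{rho}
\end{align}
Integrate $1-g_1g_2=(1-g_1)+(1-g_2)g_1$ against $m_1$. Applying \eqref{tonelli} with $\mu=m_1$ on the left and with $d\mu=g_1dm_1$ in the last term, we get
\begin{align}
\int\bar m_1\rho\,dx=\Phi(m_1)+\int r_1r_2\,dx.\label{sym}
\end{align}
The left side is finite by \eqref{rho}, and the last term is symmetric in the indices. Therefore $\Phi(m_1)-\Phi(m_2)=\int(\bar m_1-\bar m_2)\rho\,dx$. Now use the first bound of \eqref{rho} on $(0,1)$ and the second on $[1,\infty)$.
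\end{proof}

We shall compare with $m^{(\alpha)}(dx)=\alpha^{-1}x^{1/\alpha-2}dx$, whose tail for $\alpha>1$ is $\bar m^{(\alpha)}(x)=(\alpha-1)^{-1}x^{1/\alpha-1}$. Formula \eqref{bessel} below is the well-known inverse gamma law of the hitting time of $0$ by a Bessel process. We include its verification.

\begin{Prop}\label{prop:power}
Let $\alpha\in[1,2)$, $\lambda>0$, and let $\xi$ have density $t^{\alpha-1}\e^{-t}/\Gamma(\alpha)$ on $(0,\infty)$. Then
\begin{align}
g_{\lambda m^{(\alpha)}}(x)=E[\exp(-\alpha\lambda x^{1/\alpha}/\xi)].\label{bessel}
\end{align}
If $\alpha>1$, then $\Phi(\lambda m^{(\alpha)})=C_\alpha\lambda^\alpha$.
\end{Prop}
\begin{proof}
Put $f(z)=E[\e^{-z/\xi}]$. Integrating $\frac{d}{dt}(t^{\alpha-1}\e^{-t-z/t})$ over $t>0$ gives $zf''+(1-\alpha)f'=f$ for $z>0$. With $z=\alpha\lambda x^{1/\alpha}$ we obtain
\[
\frac{d^2}{dx^2}f(z)=\frac{z}{\alpha^2x^2}\bigl(zf''(z)+(1-\alpha)f'(z)\bigr)=\frac{\lambda}{\alpha}x^{1/\alpha-2}f(z),
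\]
and \eqref{bessel} follows by uniqueness. The same substitution in \eqref{Phi2} gives
\[
\Phi(\lambda m^{(\alpha)})=\frac{\alpha^{\alpha-1}\lambda^\alpha}{\alpha-1}E\int z^{1-\alpha}\e^{-z/\xi}\frac{dz}{\xi}
=\frac{\alpha^{\alpha-1}\lambda^\alpha}{\alpha-1}\Gamma(2-\alpha)E[\xi^{1-\alpha}],
\]
and $E[\xi^{1-\alpha}]=1/\Gamma(\alpha)$.
\end{proof}

\section{Scaling limit of inverse local times}\label{sec:ilt}

Given normalizing constants $a_\gamma>0$, define $m_\gamma(B)=(\gamma/a_\gamma)\,m(\gamma B)$. The uniqueness of $g$ shows that
\begin{align}
g_{\lambda m_\gamma}(x)=g_{\lambda m/a_\gamma}(\gamma x),\qquad\text{and so}\qquad\Phi(\lambda m_\gamma)=\gamma\,\Phi(\lambda m/a_\gamma).\label{scale}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:ilt}]
Let $a_\gamma=\gamma^{1/\alpha}K(\gamma)$, let $Z_\gamma(t)$ be the left side of \eqref{ilt}, and fix $\lambda>0$. Since $\log E[\e^{-\lambda Z_\gamma(1)}]=\gamma\Psi(\lambda/a_\gamma)$, Proposition \ref{prop:j} and \eqref{scale} give
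\begin{align}
J(R)\Bigl(\Phi(\lambda m_\gamma)-\frac{\lambda^2\gamma}{a_\gamma^2}\int_0^R\bar m^2dx\Bigr)\le\log E[\e^{-\lambda Z_\gamma(1)}]\le\kappa\,\Phi(\lambda m_\gamma).\label{sandwich}
\end{align}
By (ii), $\bar m_\gamma\to\bar m^{(\alpha)}$ pointwise. The convergence is uniform on $[1,\infty)$, because the functions are non-negative and decreasing, and the limit is continuous and vanishes at $\infty$. The function $\bar m^2$ is integrable near $0$ and varies regularly with index $2/\alpha-2>-1$. So Karamata's theorem \cite[Proposition 1.5.8]{BGT} yields
\[
\int_0^1\bar m_\gamma^2dx=\frac{\gamma}{a_\gamma^2}\int_0^\gamma\bar m^2dx\sim\frac{\bar m_\gamma(1)^2}{2/\alpha-1}\longrightarrow\int_0^1(\bar m^{(\alpha)})^2dx.
\]
By Scheff\'e's lemma, $\bar m_\gamma^2\to(\bar m^{(\alpha)})^2$ in $L^1(0,1)$. Propositions \ref{prop:comp} and \ref{prop:power} now show that $\Phi(\lambda m_\gamma)\to C_\alpha\lambda^\alpha$. Also $\gamma/a_\gamma^2\to0$, since $\alpha<2$. Letting $\gamma\to\infty$ and then $R\to\infty$ in \eqref{sandwich}, we find
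\[
\log E[\e^{-\lambda Z_\gamma(1)}]\longrightarrow\kappa C_\alpha\lambda^\alpha .
\]
This proves \eqref{ilt}, by Proposition \ref{prop:levy}.

The same proposition gives the convergence of the L\'evy measures. In view of $\int(\e^{-\lambda x}-1+\lambda x)\alpha x^{-\alpha-1}dx=\Gamma(2-\alpha)\lambda^\alpha/(\alpha-1)$, it reads
\[
\gamma\,n[T_0>a_\gamma x]\longrightarrow\frac{\kappa\alpha^{\alpha-1}}{\Gamma(\alpha)}x^{-\alpha}\qquad(x>0),
\]
and it is locally uniform by monotonicity. Take $\gamma=(sL^\sharp(s))^\alpha$ and $x=s/a_\gamma$. Then $1/x=L^\sharp(s)L(sL^\sharp(s))\to1$ by the definition of $L^\sharp$, and \eqref{tail} follows.
\end{proof}

\begin{Rem}\label{rem:drop}
Assumption (i) can be omitted. The shifted measure $\hat m(B)=m(1+B)$ on $(0,\infty)$ is finite and satisfies (ii), so $\gamma\Phi(\lambda\hat m/a_\gamma)\to C_\alpha\lambda^\alpha$ by the proof above. By uniqueness, $g_{\lambda m}(1+x)=g_{\lambda m}(1)g_{\lambda\hat m}(x)$. For fixed $R\ge1$ we have $1-g_{\lambda m}\le\lambda\int_0^R\bar m\,dx$ on $[0,R]$. Since $\bar m(1)$ and $b$ are finite, it follows that
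\[
\lambda\int_{(R,\infty)}(1-g_{\lambda m})dm=\Phi(\lambda\hat m)+O(\lambda^2),\qquad
\lambda\int_{(0,R]}J(1-g_{\lambda m})dm=O(\lambda^2).
\]
Hence \eqref{Psi} gives $J(R)\Phi(\lambda\hat m)-O(\lambda^2)\le\Psi(\lambda)\le\kappa\Phi(\lambda\hat m)+O(\lambda^2)$, which serves in place of Proposition \ref{prop:j}. The proof of Theorem \ref{thm:occ} uses only \eqref{ilt}, so (i) can be omitted there too.
\end{Rem}

\section{Scaling limit of occupation times}\label{sec:occ}

The bilateral process is built from two independent excursion point processes, that of $(m_+,j_+)$ and the reflection of that of $(m_-,j_-)$. Let $\eta_\pm$ be the corresponding subordinators. In this section $\eta=\eta_++\eta_-$. By construction $A(\eta(u))=\eta_+(u)$, and $A$ is affine on each interval $[\eta(u-),\eta(u)]$. In the next proposition we let the centering depend on $\gamma$, for use in Section \ref{sec:one}.

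\begin{Prop}\label{prop:occ}
Let $a_\gamma,q_\gamma,\theta>0$ and $p_\gamma\in\bR$. Suppose that $\eta(\gamma u)/q_\gamma\to\theta u$ in probability for each $u>0$, and that for a L\'evy process $Y$,
\[
Y_\gamma(u):=\frac{(1-p_\gamma)\eta_+(\gamma u)-p_\gamma\eta_-(\gamma u)}{a_\gamma}\xrightarrow[\gamma\to\infty]{d}Y(u)\quad\text{on }\bD.
\]
Then $(A(q_\gamma t)-p_\gamma q_\gamma t)/a_\gamma\xrightarrow{f.d.}Y(t/\theta)$.
\end{Prop}
\begin{proof}
On $[\eta(\gamma v-),\eta(\gamma v)]$, the function $D_\gamma(s)=(A(s)-p_\gamma s)/a_\gamma$ passes affinely from $Y_\gamma(v-)$ to $Y_\gamma(v)$. Fix $t>0$, put $u=t/\theta$, and let $0<\delta<u$. With probability tending to $1$ we have $\eta(\gamma(u-\delta))<q_\gamma t<\eta(\gamma(u+\delta))$. On this event $q_\gamma t$ lies in one of the above intervals with $v\in(u-\delta,u+\delta]$, so that
\[
|D_\gamma(q_\gamma t)-Y_\gamma(u)|\le\sup_{|v-u|\le\delta}|Y_\gamma(v)-Y_\gamma(u)|.
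\]
Almost surely $Y$ is continuous at $u$ and $u\pm\delta$. Hence the right side converges in law to $\sup_{|v-u|\le\delta}|Y(v)-Y(u)|$, which tends to $0$ almost surely as $\delta\to0$. Thus $D_\gamma(q_\gamma t)-Y_\gamma(t/\theta)\to0$ in probability for each $t$. As $Y_\gamma\xrightarrow{f.d.}Y$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:occ}]
Take $a_\gamma=\gamma^{1/\alpha}K(\gamma)$, $q_\gamma=\gamma$, $p_\gamma=p$ and $\theta=b_++b_-$. By \eqref{ilt}, the independent processes $Z^\pm_\gamma(u)=(\eta_\pm(\gamma u)-b_\pm\gamma u)/a_\gamma$ converge in law to $w_\pm S^{(\alpha)}(\kappa_\pm u)$. As $a_\gamma/\gamma\to0$, we get $\eta(\gamma u)/\gamma\to\theta u$ in probability. As $(1-p)b_+=pb_-$, we get
\[
Y_\gamma(u)=(1-p)Z_\gamma^+(u)-pZ_\gamma^-(u)\xrightarrow{d}(1-p)w_+S^{(\alpha)}(\kappa_+u)-pw_-\tilde S^{(\alpha)}(\kappa_-u)
\]
at $u=1$, and hence on $\bD$ by Appendix \ref{app}. Apply Proposition \ref{prop:occ}.
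\end{proof}

\section{The case $\alpha=2$}\label{sec:two}

The following theorem contains \cite[Theorem 8.1]{YY}. Let $B$ be a standard Brownian motion and put $G(x)=\int_0^x\bar m\,dy$.

\begin{Thm}\label{thm:two}
Let $(m,j)$ satisfy {\rm(C)} and $\kappa<\infty$, and let $K(\gamma)=(\int_0^\gamma\bar m^2dx)^{1/2}$ be finite and slowly varying. Put $\sigma^2=2\kappa$ if $K(\infty)=\infty$, and $\sigma^2=2K(\infty)^{-2}\int JG\,dm$ otherwise. Then, with $L(x)=K(x^2)$,
\[
\frac{\eta(\gamma t)-b\gamma t}{\gamma^{1/2}K(\gamma)}\xrightarrow[\gamma\to\infty]{d}\sigma B(t)\quad\text{on }\bD,\qquad n[T_0>s]=o(s^{-2}L^\sharp(s)^{-2}).
\]
\end{Thm}
\begin{proof}
Let $a_\gamma=\gamma^{1/2}K(\gamma)$. As in Section \ref{sec:ilt}, both claims follow once we show $\gamma\Psi(\lambda/a_\gamma)\to\sigma^2\lambda^2/2$.

Suppose $K(\infty)<\infty$. By \eqref{g}, $(1-g_{\lambda m})/\lambda$ is at most $G$ and tends to $G$ as $\lambda\to0$. Since $\int G\,dm=K(\infty)^2$, dominated convergence in \eqref{Psi} gives $\Psi(\lambda)/\lambda^2\to\int JG\,dm$, as required.

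Suppose $K(\infty)=\infty$. Then $\gamma/a_\gamma^2\to0$, and by \eqref{sandwich} it suffices to prove $\Phi(\mu)\to\lambda^2$ for $\mu=\lambda m_\gamma$. For every $\delta>0$,
\[
\int_0^\delta\bar\mu^2dx=\lambda^2\frac{K(\gamma\delta)^2}{K(\gamma)^2}\to\lambda^2,\qquad\text{so}\qquad\bar\mu(\delta)^2\le\frac2\delta\int_{\delta/2}^\delta\bar\mu^2dx\to0.
\]
Thus $\limsup\Phi(\mu)\le\lambda^2$ by \eqref{Phi2}. Put $I=\int_0^\delta\bar\mu\,dx$; then $\limsup I\le\lambda\sqrt\delta$ by the Schwarz inequality. On $(0,\delta]$ we have $g_\mu\ge1-I$, whence $r_\mu\ge(1-I)(\bar\mu-\bar\mu(\delta))$. So $\Phi(\mu)\ge(1-I)(\int_0^\delta\bar\mu^2dx-I\bar\mu(\delta))$. Let $\gamma\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{Rem}
Let $(m_\pm,j_\pm)$ satisfy these assumptions with $K_\pm\sim c_\pm K$ and $c_\pm>0$. The proof of Theorem \ref{thm:occ} applies unchanged and gives
\[
\frac{A(\gamma t)-p\gamma t}{\gamma^{1/2}K(\gamma)}\xrightarrow[\gamma\to\infty]{f.d.}\frac{(1-p)c_+\sigma_+B(t)-pc_-\sigma_-\tilde B(t)}{\sqrt{b_++b_-}}.
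\]
This is \cite[Theorem 8.3]{YY}, except that the constants printed there omit the factors $c_\pm$ and $(b_++b_-)^{-1/2}$.
\end{Rem}

\section{The case $\alpha=1$}\label{sec:one}

Here $\bar m$ may be infinite, so we use $\tilde m(x)=m(1,x]$ for $x\ge1$ and $\tilde m(x)=-m(x,1]$ for $x<1$. Let $S^{(1)}$ be the L\'evy process with $\log E[\e^{-\lambda S^{(1)}(1)}]=\lambda(\log\lambda+2\gamma_E)$, where $\gamma_E$ is Euler's constant. Its L\'evy measure is $x^{-2}dx$ on $(0,\infty)$. The next theorem and remark cover \cite[Theorems 9.2 and 9.3]{YY}.

\begin{Thm}\label{thm:one}
Let $(m,j)$ satisfy {\rm(C)}, $\kappa<\infty$ and $\int_0^1\tilde m^2dx<\infty$. Suppose that $(\tilde m(\gamma x)-\tilde m(\gamma))/K(\gamma)\to\log x$ for all $x>0$, with $K$ slowly varying. Put $b_\gamma=\int_{(0,\gamma]}j(dx)\int_0^x(\tilde m(\gamma)-\tilde m(y))dy$. Then
\[
\frac{\eta(\gamma t)-b_\gamma\gamma t}{\gamma K(\gamma)}\xrightarrow[\gamma\to\infty]{d}S^{(1)}(\kappa t)\quad\text{on }\bD,\qquad n[T_0>s]\sim\frac{\kappa}{sK^\sharp(s)}.
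\]
\end{Thm}
\begin{proof}
Let $a_\gamma=\gamma K(\gamma)$, so that $\tilde m_\gamma(x)\to\log x$. By Potter's bound \cite[Theorem 3.8.6]{BGT}, for each $\varepsilon\in(0,1/2)$ there are $C$ and $x_0$ such that
\begin{align}
|\tilde m_\gamma(x)|\le C\max(x^\varepsilon,x^{-\varepsilon})\qquad(\gamma\ge x_0,\ \gamma x\ge x_0).\label{potter}
\end{align}
In particular $m(x_0,\gamma]=O(\gamma^\varepsilon K(\gamma))$, and so
\[
\int_0^{x_0/\gamma}\tilde m_\gamma^2dx=\frac{1}{\gamma K(\gamma)^2}\int_0^{x_0}m(y,\gamma]^2dy\to0.
\]
With \eqref{potter} this shows that $\tilde m_\gamma\to\log$ in $L^2(0,1)$.

Put $\mu_1=\lambda m_\gamma$ and $\mu_2=\lambda m^{(1)}$, and define $g_i,r_i,\rho$ from them as in Proposition \ref{prop:comp}. Since $r_i$ decreases and $\int r_i\,dx\le1$, we have $r_i\le1$ on $[1,\infty)$, and then $r_i\le1+|\tilde\mu_i|$ on $(0,1)$ by \eqref{r}. Thus, for $\delta\le1$,
\begin{align}
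\int_{(0,\delta]}(1-g_i)d\mu_i\le\int_0^\delta(1+|\tilde\mu_i|)|\tilde\mu_i|dx,\qquad\int_{(1,\infty)}g_i\,d\mu_i\le1.\label{one}
\end{align}
So $\Phi_1(\mu_i):=\int(1_{(0,1]}-g_i)d\mu_i$ is well defined. Because $g_2(\infty)=0$, the computation of \eqref{sym} with $1_{(0,1]}-g_1g_2$ in place of $1-g_1g_2$ gives $-\int\tilde\mu_i\rho\,dx=\Phi_1(\mu_i)+\int r_1r_2\,dx$. Therefore
\[
|\Phi_1(\mu_1)-\Phi_1(\mu_2)|\le\int_0^1|\tilde\mu_1-\tilde\mu_2|(2+|\tilde\mu_1|+|\tilde\mu_2|)dx+\int_1^\infty|\tilde\mu_1-\tilde\mu_2|(g_2+r_2)dx.
\]
The first term tends to $0$ by the $L^2$-convergence. So does the second, by \eqref{potter} and dominated convergence, as \eqref{bessel} implies $\int x(g_2+r_2)dx<\infty$. Again by \eqref{bessel},
\[
\Phi_1(\mu_2)=\lambda E\int(1_{(0,1]}(x)-\e^{-\lambda x/\xi})\frac{dx}{x}=\lambda E\Bigl[\gamma_E+\log\frac\lambda\xi\Bigr]=\lambda(\log\lambda+2\gamma_E).
\]

Let $\hat b_\gamma=\int_{(0,\gamma]}J\,dm$. By \eqref{chi} and \eqref{scale},
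\[
\log E[\e^{-\lambda(\eta(\gamma)-\hat b_\gamma\gamma)/a_\gamma}]=\int J(\gamma x)(1_{(0,1]}(x)-g_1(x))\,\mu_1(dx).
\]
This differs from $\kappa\Phi_1(\mu_1)$ by at most
\[
\kappa\int_{(0,\delta]}(1-g_1)d\mu_1+(\kappa-J(\gamma\delta))\int|1_{(0,1]}-g_1|\,d\mu_1,
\]
which by \eqref{one} vanishes as $\gamma\to\infty$ and then $\delta\to0$. Finally,
\[
\hat b_\gamma-b_\gamma=\gamma j(\gamma,\infty)K(\gamma)\int_0^1|\tilde m_\gamma|dx=o(K(\gamma)).
\]
Both claims now follow from Proposition \ref{prop:levy}, as in Section \ref{sec:ilt}.
\end{proof}

\begin{Rem}
(a) Suppose $\int_{(1,\infty)}x^{1+\varepsilon}j(dx)<\infty$ for some $\varepsilon\in(0,1/2)$. Then the outer integral in $b_\gamma$ may be extended to $(0,\infty)$, since by \eqref{potter} and the $L^2$-convergence the change is $O(\gamma^{-\varepsilon}K(\gamma))$.

(b) For each $x>1$ and large $\gamma$ we have $\hat b_\gamma\ge J(1)m(\gamma/x,\gamma]\sim J(1)K(\gamma)\log x$. Hence $K(\gamma)=o(\hat b_\gamma)$, so $b_\gamma\sim\hat b_\gamma$ and $\eta(\gamma u)/(\gamma b_\gamma)\to u$ in probability. Moreover $b_\gamma\to b$ if $\bar m(1)<\infty$, and $b_\gamma\sim\kappa\tilde m(\gamma)$ otherwise.

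(c) Let $(m_\pm,j_\pm)$ satisfy the assumptions with $w_\pm K$. Let $b^\pm_\gamma$ be their centerings (in either form, when (a) applies), and put $p_\gamma=b_\gamma^+/(b_\gamma^++b_\gamma^-)$. Summing $m_+(x,2x]\sim(w_+/w_-)m_-(x,2x]$ over dyadic intervals shows that $\bar m_\pm(1)$ are both finite or both infinite, and that $\tilde m_+(\gamma)/\tilde m_-(\gamma)\to w_+/w_-$ in the second case. So $p_\gamma\to p$, where $p=b_+/(b_++b_-)$ in the first case and $p=\kappa_+w_+/(\kappa_+w_++\kappa_-w_-)$ in the second. Whenever $\gamma(b_\gamma^++b_\gamma^-)/q_\gamma\to\theta\in(0,\infty)$, Proposition \ref{prop:occ} gives
\[
\frac{A(q_\gamma t)-p_\gamma q_\gamma t}{\gamma K(\gamma)}\xrightarrow[\gamma\to\infty]{f.d.}(1-p)w_+S^{(1)}(\kappa_+t/\theta)-pw_-\tilde S^{(1)}(\kappa_-t/\theta).
\]
One may take $q_\gamma=\gamma$ in the first case and $q_\gamma\sim\gamma(\tilde m_+(\gamma)+\tilde m_-(\gamma))$ in the second.
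\end{Rem}

\appendix
\section{Appendix: Convergence of L\'evy processes}\label{app}

Let $Z_\gamma$ and $Z$ be real L\'evy processes with L\'evy measures $\Pi_\gamma$ and $\Pi$. If $Z_\gamma(1)\xrightarrow{d}Z(1)$, then by \cite[Theorems 15.14 and 15.17]{Ka},
\begin{align}
Z_\gamma\xrightarrow{d}Z\ \text{ on }\bD,\qquad\Pi_\gamma(x,\infty)\to\Pi(x,\infty)\ \text{ for all $x>0$ with $\Pi\{x\}=0$}.\label{levy}
\end{align}
The following criterion is also known; compare \cite[Proposition A.1]{YY}. We give the usual proof by tilting.

\begin{Prop}\label{prop:levy}
If $E[\e^{-\lambda Z_\gamma(1)}]\to E[\e^{-\lambda Z(1)}]$ for all $\lambda>0$, all these expectations being finite, then \eqref{levy} holds.
\end{Prop}
\begin{proof}
Multiply the laws of $Z_\gamma(1)$ and $Z(1)$ by $\e^{-x}$ and normalize. The moment generating functions of the new laws converge on $(-1,1)$, so the new laws converge weakly \cite{Cu}. The normalizing constants converge too. Hence the original laws converge vaguely, and since the limit is a probability measure, $Z_\gamma(1)\xrightarrow{d}Z(1)$.
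\end{proof}

\end{document}
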